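\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the best constant in fractional Poincar\'e--Sobolev inequalities with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Poincar\'e--Sobolev inequality, Muckenhoupt weight, best constant.}
\subjclass[2020]{Primary: 46E35. Secondary: 42B25.}

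\begin{abstract}
We find the order of the best constant in the weighted fractional Poincar\'e--Sobolev inequality of Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas, simultaneously in the fractional parameter $\delta$, the exponent $q$ and the Muckenhoupt constant. For $A_1$ weights the answer covers all admissible $q\ge p$. At the Sobolev exponent $p^*_\delta$ it is $\min\{S^{1/p},1+\delta^{1/p}S^{\delta/n}\}$, where $S=(1-\delta)(p^*_\delta)^{p-1}[w]_{A_1}$. We obtain the corresponding two-sided estimate for every class $A_r$ when $\frac1p-\frac1q\le\frac{\delta}{nr}$. We also show that for $q\le p(1+\delta p/n)$ the inequality holds for all weights, with a constant independent of the weight, and that the optimal exponent for the class $A_r$ is given by $\frac1p-\frac1q=\delta/\min\{nr,n+\delta p\}$.
\end{abstract}

\maketitle

\section{Introduction: background and motivation}

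Let $0<\delta<1$ and $1\le p<n/\delta$, and define $p^*_\delta$ by $\frac1p-\frac1{p^*_\delta}=\frac\delta n$. Bourgain, Brezis and Mironescu \cite{BBM} proved that for $\delta\ge\frac12$ and every cube $Q\subset\R^n$, of side length $\ell(Q)$,
\begin{equation}\label{BBMS}
\Big(\fint_Q|u-u_Q|^{p^*_\delta}dx\Big)^{\frac1{p^*_\delta}}
\le c_{n,p}\,(p^*_\delta)^{1-\frac1p}(1-\delta)^{\frac1p}\,\ell(Q)^\delta
\Big(\fint_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\Big)^{\frac1p},
\end{equation}
where $u_Q=\fint_Qu$ is the average of $u$. Thanks to the factor $(1-\delta)^{1/p}$, the classical inequality is recovered as $\delta\to1$. On the whole space there is a second factor $\delta^{1/p}$, found by Maz'ya and Shaposhnikova \cite{MS}.

This paper is about the weighted inequality
\begin{equation}\label{PS}
\inf_{c\in\R}\Big(\frac1{w(Q)}\int_Q|u-c|^q\,w\,dx\Big)^{\frac1q}
\le C\,\ell(Q)^\delta\Big(\frac1{w(Q)}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx\Big)^{\frac1p},
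\end{equation}
a fractional counterpart of the estimate of Fabes, Kenig and Serapioni \cite{FKS}. Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas showed that the factor $(1-\delta)^{1/p}$ survives for $A_1$ weights.

\begin{lettertheorem}[{\cite[Theorems 2.1 and 2.3]{HMPV}}]\label{thmA}
Let $0<\delta<1$, $1\le p<n/\delta$ and $w\in A_1$.
\begin{enumerate}
\item If $\frac1p-\frac1q=\frac{\delta}{n(1+\log[w]_{A_1})}$, then \eqref{PS} holds with $C=c_n\,p^*_\delta(1-\delta)^{\frac1p}[w]_{A_1}^{1+\frac1p}$.
\item If $q=p^*_\delta$, then \eqref{PS} holds with $C=c_n\,p^*_\delta(1-\delta)^{\frac1p}[w]_{A_1}^{1+\frac1p+\frac\delta n}$.
\end{enumerate}
\end{lettertheorem}

Myyryl\"ainen, P\'erez and Weigt \cite[Theorems 5.7 and 5.9]{MPW} extended both parts to $A_r$ weights with $r\le p$. We quote the critical case in the form given by Claros, P\'erez and Zheng.

\begin{lettertheorem}[{\cite[Corollary 1.19]{CPZ}}]\label{thmB}
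Let $1\le r\le p<nr/\delta$, $\frac1p-\frac1q=\frac\delta{nr}$ and $w\in A_r$. Then \eqref{PS} holds with
$C=c_n\,q\,(1-\delta)^{\frac1p}[w]_{A_p}^{\frac1p}[w]_{A_r}^{\frac\delta{nr}}[w]_{A_\infty}$.
\end{lettertheorem}

As part of a two-weight theory, Lorist and Wagenaar \cite[Corollary 5.4]{LW} lowered the power of $[w]_{A_\infty}$ to $1/p'$ for $p>1$. Claros \cite{Cl} used fractional integrals to reach the sharp power $[w]_{A_1}^{1/p}$ in the inequality with a gradient. He also gave fractional versions, and enlarged the exponent $q$ by means of the openness of $A_r$. In \cite{CPZ} one finds further that the exponent in Theorem \ref{thmB} is optimal in a certain range of $p$ and $r$, and a self-improving theorem for general weights which, for functionals of order $\delta$, leads to the exponent $p(1+\delta/n)$.

The constants in these fractional $A_r$ estimates are products of $(1-\delta)^{1/p}$ and powers of Muckenhoupt constants. For $A_1$ weights, the best that a product of this kind can give is $((1-\delta)[w]_{A_1})^{1/p}$. We show that the best constant is not such a product. For bounded $q$, the quantity $((1-\delta)[w]_{A_1})^{1/p}$ has the right order only while it stays bounded. After that the best constant grows with a smaller power of $[w]_{A_1}$, which is $\delta/n$ at the Sobolev exponent and $0$ when $q\le p(1+\delta p/n)$. The reason is that the kernel in \eqref{PS} sees across regions where the weight is small, which a gradient cannot do.

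Our proofs estimate the level sets of a function in terms of a single scale. Splitting at a scale determined by the energy goes back to Hedberg \cite{He}. For the Gagliardo seminorm, related arguments are the short pointwise proof of the fractional Sobolev inequality usually attributed to Brezis, and the level set proof of Savin and Valdinoci \cite{SV}. We pass from level sets to norms by Maz'ya's truncation method, in the fractional form of \cite{DIV}.

\section{Statement of the main results}

From now on $0<\delta<1$, $1\le p\le q<\infty$, $1\le r<\infty$ and $K\ge1$. We write
\[
a=\frac1p-\frac1q,\qquad N=n+\delta p,\qquad D=nr .
\]
Let $\cC_r(K)$ be the smallest $C\le\infty$ such that \eqref{PS} holds for all cubes $Q$, all $u\in L^1(Q)$ and all weights with $[w]_{A_r}\le K$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $p$ and $r$. In particular they do not depend on $\delta$, $q$ or $K$. We use the convention $1/0=\infty$.

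\subsection{The case of $A_1$ weights}

The condition $a\le\delta/n$ is necessary already for $w=1$, so the following theorem covers all admissible $q\ge p$. It does not require $\delta p<n$.

\begin{theorem}\label{thmA1}
Let $a\le\delta/n$, and put
\[
L=\min\Big\{q,\frac p{(\delta p-n)_+}\Big\},\qquad S=(1-\delta)KL^{p-1},\qquad \beta=\frac{(aN-\delta)_+}{\delta p}.
\]
Then
\[
\cC_1(K)\approx\min\big\{S^{1/p},\;1+\delta^{1/p}S^{\beta}\big\}.
\]
\end{theorem}

The two exponents of Theorem \ref{thmA} are special cases. For the first one, note that $n(1+\log K)>N$ when $K\ge e$ and $\delta p<n$.

\begin{corollary}\label{corA1}
Let $1\le p<n/\delta$.
\begin{enumerate}
\item If $K\ge e$ and $a=\frac\delta{n(1+\log K)}$, then $\cC_1(K)\approx\min\{1,((1-\delta)K)^{1/p}\}$.
\item If $q=p^*_\delta$, then $\cC_1(K)\approx\min\{S^{1/p},\,1+\delta^{1/p}S^{\delta/n}\}$ with $S=(1-\delta)(p^*_\delta)^{p-1}K$.
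\end{enumerate}
\end{corollary}

\begin{remark}
For fixed $\delta$, the optimal powers of $[w]_{A_1}$ in the two parts of Theorem \ref{thmA} are thus $0$ and $\delta/n$, both smaller than $1/p$. For $K=1$, part (2) gives the constant in \eqref{BBMS}. The factor $\delta^{1/p}$ cannot be placed in front of the whole local inequality, as is noted in \cite{HMPV}, but it does multiply the term that grows with the weight.
\end{remark}

\subsection{Inequalities without a Muckenhoupt condition}

The condition $a\le\delta/N$ is equivalent to $q\le p(1+\delta p/n)$.

\begin{theorem}\label{thmAll}
If $q\le p(1+\delta p/n)$, then \eqref{PS} holds for every weight $w$ with a constant $C=c_{n,p}$. For each larger $q$ there is a weight $w\in A_\infty$ for which \eqref{PS} fails.
\end{theorem}

\subsection{The case of $A_r$ weights}

Put $\eta=N-D$, and
\begin{equation}\label{defL}
\begin{aligned}
&\varepsilon=1-\delta,\quad L=\min\Big\{q,\;K^{\frac1{r-1}},\;\frac p{(\delta p-D)_+}\Big\}&&\text{if }r\le p,\\
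&\varepsilon=1,\quad L=1&&\text{if }r>p.
\end{aligned}
\end{equation}
The entry $K^{1/(r-1)}$ is omitted when $r=1$. We define
\[
\Lambda=\varepsilon K,\qquad S=\varepsilon KL^{p-r},\qquad \beta=\frac{aN-\delta}{\eta}\quad(\eta\ne0).
\]
When $q$ is bounded, so is $L$, and then $S\approx\Lambda$. Below, $K_0$ denotes a constant depending only on $n,p,r$.

\begin{theorem}\label{thmAr}
Let $a\le\delta/D$. If $r>p$, assume that $K\ge K_0$.
\begin{enumerate}
\item If $a\le\delta/N$, then $\cC_r(K)\approx\min\{1,\Lambda^{1/p}\}$.
\item If $a>\delta/N$, then $\eta>0$, $0<\beta\le a$, and
\[
\cC_r(K)\approx\min\big\{S^{1/p},\;1+\delta^{1/p}T^\beta\big\},\qquad T=\min\{\varepsilon,\eta^r\}\,KL^{p-r}.
\]
\end{enumerate}
\end{theorem}

In particular, for $r>p$ and large $K$ there is no gain as $\delta\to1$. The term $\eta^r$ matters only near the threshold $nr=n+\delta p$. Past this threshold, the exponent of Theorem \ref{thmB} is no longer optimal, and a gain as $\delta\to1$ persists for larger $q$.

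\begin{theorem}\label{thmBeyond}
Let $a>\delta/D$.
\begin{enumerate}
\item If $a>\delta/N$, then \eqref{PS} fails for some $w\in A_r$.
\item If $a\le\delta/N$, then $\eta<0$, $0\le\beta<a$, and
\[
\cC_r(K)\lesssim\min\big\{1,\Lambda^{\frac1q+\beta}\big\}.
\]
The reverse inequality holds if $\Lambda\ge1$ and $K\ge K_0$, and also if $\Lambda<1$ and $K\ge K_0\big(|\eta|^{-1}\log\frac2\Lambda\big)^r$.
\end{enumerate}
\end{theorem}

Hence \eqref{PS} holds for every $w\in A_r$ if and only if $a\le\delta/\min\{nr,n+\delta p\}$. If $r\le p$ and $nr>n+\delta p$, then at the optimal exponent $q=p(1+\delta p/n)$ the bound is $\min\{1,((1-\delta)K)^{1/q}\}$.

\begin{remark}
For $r>1$ and $a>\delta/D$ we do not determine $\cC_r(K)$ for every $K$. Some lower bound on $K$ is needed in Theorem \ref{thmBeyond}(2), since $K=1$ is the unweighted case. For fixed $K$, the answer in this range is affected by the exact amount of self-improvement of the $A_r$ condition.
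\end{remark}

The upper bounds are proved in Section \ref{secUpper} and the lower bounds in Section \ref{secLower}, where Theorem \ref{thmA1} is also deduced from Theorem \ref{thmAr}.

\section{Preliminaries and known results}

\subsection{Notation and basic facts about weights}

Inequality \eqref{PS} is invariant under translations, dilations and multiplication of $w$ by constants. In this section and the next we therefore assume that $\ell(Q)=w(Q)=1$. Dyadic cubes are dyadic subcubes of $Q$. We write
\[
g_v(x)=\Big(\int_Q\frac{|v(x)-v(y)|^p}{|x-y|^N}\,dy\Big)^{\frac1p},\qquad
\cE(v)=\int_Qg_v^p\,w\,dx,\qquad \osc(v,P)=\fint_P|v-v_P|\,dx .
\]
It is convenient to set $\mu=D/p-\delta$, so that $p\mu=n-\eta$. Note that $a\le\delta/D$ is equivalent to $\mu\le D/q$.

If $a\le\delta/D$ or $a\le\delta/N$, then $na\le\delta$ and
\begin{equation}\label{Lfacts}
1\le L\le q,\qquad L|\mu|\lesssim1,\qquad \min\{L,1/\delta\}\le2p .
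\end{equation}
To check the last two bounds we may assume $r\le p$. If $\mu<0$, then $L\le1/|\mu|$ by definition. If $\mu\ge0$, then either $\mu\le D/q$ or $q\le p(1+p)$. Finally, $q>2p$ implies $\delta\ge a>1/(2p)$.

A weight is a locally integrable function which is positive almost everywhere. For a cube $P$ let $s(P)=(\int_Pw^{1-r'})^{r-1}$ if $r>1$, and $s(P)=\operatorname{ess\,sup}_Pw^{-1}$ if $r=1$. Then $[w]_{A_r}=\sup_Pw(P)s(P)|P|^{-r}$. We assume that $[w]_{A_r}\le K$, except in statements about arbitrary weights, where we put $\Lambda=\infty$. For $P\subset Q$ and $f\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
\Big(\int_Pf\,dx\Big)^r\le s(P)\int_Pf^r\,w\,dx,\qquad s(P)\le s(Q)\le K .
\end{equation}

If $r>1$, there is $c=c(r)>0$ such that every dyadic cube $P$ with $\ell(P)=2^{-j}$ satisfies
\begin{equation}\label{decay}
s(P)\le K\exp\big(-cjK^{-\frac1{r-1}}\big).
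\end{equation}
To see this, let $\sigma=w^{1-r'}$, let $P'$ be the parent of $P$, and let $E=P'\setminus P$. Then
\[
2^{-r}|P'|^r\le|E|^r\le w(P')\sigma(E)^{r-1}\le K|P'|^r\big(\sigma(E)/\sigma(P')\big)^{r-1}.
\]
So $\sigma(P)\le(1-(2^rK)^{-1/(r-1)})\sigma(P')$, and we iterate.

\subsection{Fractional Poincar\'e inequalities}

We use the following case of \cite[Theorem 1]{BBM}: for $\frac12\le t<1$ and every cube $P$,
\begin{equation}\label{BBM1}
\osc(v,P)\le c_n(1-t)\,\ell(P)^t\fint_P\int_P\frac{|v(x)-v(y)|}{|x-y|^{n+t}}\,dy\,dx .
\end{equation}
The way in which \eqref{osc} below is derived from \eqref{BBM1} is taken from \cite[Corollary 5.2]{MPW}; see also \cite[Theorem 6.1]{CPZ}.

\begin{lemma}\label{lemP}
Let $v\in L^1(Q)$ and let $P\subset Q$ be a cube. Then
\begin{gather}
\osc(v,P)\lesssim(1-\delta)^{1/p}\ell(P)^\delta\fint_Pg_v\,dx,\label{osc}\\
\sup_{\lambda>0}\lambda^p\,w(\{x\in P:|v-v_P|\ge\lambda\})\lesssim\min\{1,\Lambda\}\,\ell(P)^{\delta p}\int_Pg_v^p\,w\,dx.\label{weak}
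\end{gather}
If $r\le p$, then also
\begin{equation}\label{oscr}
\osc(v,P)\lesssim\varepsilon^{1/p}\ell(P)^{-\mu}\Big(\int_Pg_v^{p/r}dx\Big)^{r/p}\le\big(\Lambda\,\cE(v)\big)^{1/p}\ell(P)^{-\mu}.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, $|v(x)-v_P|\lesssim\ell(P)^\delta g_v(x)$ for $x\in P$. This proves \eqref{osc} for $\delta\le\frac34$, and \eqref{weak} for $\Lambda\ge\frac12$.

For $\delta>\frac34$ take $t=2\delta-1$. H\"older's inequality gives
\[
\int_P\frac{|v(x)-v(y)|}{|x-y|^{n+t}}\,dy\lesssim(1-\delta)^{-1/p'}\ell(P)^{1-\delta}g_v(x),
\]
and \eqref{osc} follows from \eqref{BBM1}. Jensen's inequality and \eqref{holder} then give \eqref{oscr}.

Finally let $\Lambda<\frac12$, so that $r\le p$ and $\delta>\frac12$. Telescoping over the dyadic subcubes of $P$ and using \eqref{osc}, we get $|v-v_P|\lesssim\varepsilon^{1/p}\ell(P)^\delta M_Pg_v$ almost everywhere in $P$, where $M_P$ is the dyadic maximal operator of $P$. By \eqref{holder}, every cube $P'\subset P$ satisfies $w(P')(\fint_{P'}g_v)^p\le K\int_{P'}g_v^pw$. Summing over maximal cubes gives $\lambda^pw(\{M_Pg_v>\lambda\})\le K\int_Pg_v^pw$, and \eqref{weak} follows.
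\end{proof}

\subsection{Truncation}

A measurable function $v:Q\to[0,1]$ will be called \emph{admissible} if $w(\{v=0\})\ge\frac12$.

\begin{lemma}\label{lemT}
If $w(\{v=1\})^{1/q}\le H\cE(v)^{1/p}$ for all admissible $v$, then \eqref{PS} holds with $C=8H$.
\end{lemma}

\begin{proof}
Let $m$ be a median of $u$ with respect to $w\,dx$, and let $f=(u-m)_+$ or $f=(u-m)_-$. The functions $v_k=\min\{(2^{-k}f-1)_+,1\}$, $k\in\mathbb Z$, are admissible, and $\{v_k=1\}=\{f\ge2^{k+1}\}$. Since $\sum_k2^k|v_k(x)-v_k(y)|=|f(x)-f(y)|$, we have $\sum_k2^{kp}\cE(v_k)\le\cE(f)\le\cE(u)$. As $p\le q$,
\[
\Big(\int_Qf^qw\,dx\Big)^{p/q}\le4^p\sum_k2^{kp}w(\{f\ge2^{k+1}\})^{p/q}\le(4H)^p\,\cE(u).\qedhere
\]
\end{proof}

\section{Level sets and the upper bounds}\label{secUpper}

In this section $a\le\delta/D$ or $a\le\delta/N$. We fix an admissible function $v$ and write
\[
F=\{v=1\},\qquad g=g_v,\qquad X=\cE(v).
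\]
We may assume that $w(F)>0$ and $X<\infty$.

\subsection{The critical scale}

Integrating over $x\in\{v=0\}$ in the definition of $X$, we see that $\int_Qv^p\,dy\lesssim X$. In particular $X>0$. Together with \eqref{weak} for $P=Q$ and $\lambda=v_Q$, this gives
\begin{equation}\label{means}
v_P^p\lesssim\ell(P)^{-n}X\quad\text{for all cubes }P\subset Q,\qquad v_Q^p\lesssim\min\{1,\Lambda\}X .
\end{equation}
By the Lebesgue differentiation theorem, there are dyadic cubes $P$ with $v_P>\frac12$. Let $\rho=2^{-J}$ be the largest side length of such a cube. Fix one of this size, $P_J$, and denote its ancestors by $Q=P_0\supset P_1\supset\dots\supset P_J$. By \eqref{means},
\begin{equation}\label{Xrho}
X\gtrsim\rho^n .
\end{equation}
All the upper bounds will follow from estimates for the number
\[
Y=\rho^{\delta p/q}X^{-a}.
\]

\begin{lemma}\label{lemScale}
We have
\[
w(F)^{1/q}\lesssim\min\big\{\min\{1,\Lambda\}^{1/q}\,Y,\;1+\delta^{1/p}Y\big\}\,X^{1/p}.
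\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{wF}
w(F)\lesssim\min\{1,\Lambda\}\,\rho^{\delta p}X.
\end{equation}
If $J=0$, this follows from $v_Q>\frac12$ and \eqref{means}. If $J\ge1$, every dyadic cube $P$ of side $2\rho$ has $v_P\le\frac12$, so $|v-v_P|\ge\frac12$ on $F\cap P$. We apply \eqref{weak} to each of these cubes and sum. Since $X^{1/q}=X^{-a}X^{1/p}$, \eqref{wF} gives the first bound.

If $J\delta<1$, then \eqref{Xrho} gives $X^{-a}\lesssim2^{Jna}\le2$. So \eqref{wF} yields $w(F)^{1/q}\lesssim X^{1/p}$.

Suppose that $J\delta\ge1$. Let $x\in F$, and let $P_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. We have $\sum_j2^{jN}\chi_{P_j(x)}(y)\lesssim|x-y|^{-N}$, and $v_{P_j(x)}\le\frac12$ for $j<J$. Hence
\[
g(x)^p\gtrsim\sum_{j=0}^{J-1}2^{j\delta p}\fint_{P_j(x)}(1-v)^p\,dy\gtrsim\frac{2^{J\delta p}-1}{2^{\delta p}-1}\gtrsim\frac{\rho^{-\delta p}}\delta .
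\]
Integrating over $F$ gives $w(F)\lesssim\delta\rho^{\delta p}X$. It remains to note that $\delta^{1/q}\le\delta^{-\delta}\delta^{1/p}\le2\delta^{1/p}$.
\end{proof}

\subsection{Two oscillation estimates}

The first estimate gives the dependence on $q$. It uses a chain of cubes with bounded overlap instead of nested cubes.

\begin{lemma}\label{lemChain}
Let $r\le p$ and $a\le\delta/D$. For $0\le i\le J$,
\[
|v_{P_J}-v_{P_i}|\lesssim(SX)^{1/p}\,2^{i\mu}\,2^{(J-i)D/q}.
\]
\end{lemma}

\begin{proof}
Let $M=\lceil L\rceil$. We claim that if $P\subset P'$ are dyadic cubes and $\ell(P')=2^m\ell(P)$ with $m\le M$, then
\begin{equation}\label{block}
|v_P-v_{P'}|\lesssim\big(\varepsilon L^{p-r}s(P')X\big)^{1/p}\ell(P')^{-\mu}.
\end{equation}
Let $z$ be the centre of $P$. After reflections in the coordinates, we may assume that $z+[0,\ell(P')/2]^n$ lies in the closure of $P'$. Put
\[
R_j=z+2^{-j-1}\ell(P')\,[\tfrac14,1]^n,\qquad 0\le j\le m .
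\]
Up to null sets, $R_j\subset P'$ for all $j$, and $R_m\subset P$. In the list $P',R_0,\dots,R_m,P$, two consecutive cubes intersect in a set whose measure is comparable to that of each of them. Hence $|v_P-v_{P'}|\lesssim\sum_R\osc(v,R)$, where $R$ runs over the list. No point lies in more than five of these cubes, and $\ell(R)^{-\mu}\approx\ell(P')^{-\mu}$ by \eqref{Lfacts}. By \eqref{oscr} and H\"older's inequality for the sum,
\[
|v_P-v_{P'}|\lesssim\varepsilon^{1/p}\ell(P')^{-\mu}(m+3)^{1-r/p}\Big(5\int_{P'}g^{p/r}dx\Big)^{r/p}.
\]
Now \eqref{holder} gives \eqref{block}.

We divide the range from $i$ to $J$ into blocks of length at most $M$ and apply \eqref{block} to each block. This gives
\[
|v_{P_J}-v_{P_i}|\lesssim(SX)^{1/p}2^{i\mu}\sum_{0\le k\le(J-i)/M}2^{kM\mu}\Big(\frac{s(P_{i+kM})}K\Big)^{1/p}.
\]
We must show that the sum is $\lesssim2^{(J-i)D/q}$. Recall that $\mu\le D/q$ and $s(P_j)\le K$. There are three cases, according to \eqref{defL}.
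\begin{itemize}
\item If $L=q$, then $MD/q\ge1$, and the sum is at most $\sum_k2^{kMD/q}\le2\cdot2^{(J-i)D/q}$.
\item If $\mu<0$ and $L=1/|\mu|$, then $M\mu\le-1$, and the sum is at most $2$.
\item If $L=K^{1/(r-1)}$, then $s(P_{i+kM})\le Ke^{-ck}$ by \eqref{decay}, and $2^{kM\mu}\le2^{(J-i)D/q}$ in each term.\qedhere
\end{itemize}
\end{proof}

The second estimate uses the interaction of a cube with all of $Q$. It holds for every $r$.

\begin{lemma}\label{lemTail}
If $\eta>0$, then every cube $P\subset Q$ satisfies
\[
\osc(v,P)\lesssim\big((1+\eta^rK)X\big)^{1/p}\ell(P)^{-\mu}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\ell(P)$ and let $z$ be the centre of $P$. For every $x\in Q$,
\[
\osc(v,P)^p\le2^p\fint_P|v(y)-v(x)|^p\,dy\lesssim\ell^{-n}(\ell+|x-z|)^Ng(x)^p .
\]
Thus $W\osc(v,P)^p\lesssim\ell^{-n}X$, where $W=\int_Q(\ell+|x-z|)^{-N}w(x)\,dx$. Clearly $W\gtrsim1$. By \eqref{holder},
\[
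(KW)^{1/r}\ge\int_Q(\ell+|x-z|)^{-N/r}dx\gtrsim\int_\ell^1t^{-\eta/r}\frac{dt}t=\frac r\eta\big(\ell^{-\eta/r}-1\big).
\]
We use the first bound if $\ell^{-\eta/r}\le2$, and the second one otherwise. In both cases $W\gtrsim\ell^{-\eta}/(1+\eta^rK)$. Since $p\mu=n-\eta$, the lemma follows.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proposition}\label{propY}
The following estimates hold.
\begin{enumerate}
\item If $a\le\delta/N$, then $Y\lesssim1$, for an arbitrary weight.
\item If $r\le p$ and $a\le\delta/D$, then $Y\lesssim S^a$.
\item If $\delta/N<a\le\delta/D$, then $Y\lesssim\max\{1,T\}^\beta$.
\item If $r\le p$ and $\delta/D<a\le\delta/N$, then $Y\lesssim\Lambda^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will use the identity $\delta p/q-an=\delta-aN$. When $\eta\neq0$, both sides equal $-\beta\eta$.

(1) By \eqref{Xrho}, $Y\lesssim\rho^{\delta-aN}\le1$.

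(2) Lemma \ref{lemChain} with $i=0$ and \eqref{means} give $\frac12<v_{P_J}\lesssim(SX)^{1/p}2^{JD/q}$. Since $aD\le\delta$, it follows that $X^{-a}\lesssim S^a2^{J\delta p/q}$.

Before proving (3) and (4) we make an observation. Suppose that $0\le\beta\le a$, $\mu\gtrsim1$ and $H\ge\min\{1,\Lambda\}$, and that $\osc(v,P_j)\lesssim(HX)^{1/p}2^{j\mu}$ for all $j\le J$. Then
\begin{equation}\label{interp}
Y\lesssim H^\beta .
\end{equation}
Indeed, summing a geometric series and using \eqref{means}, we get $\frac12<v_{P_J}\lesssim(HX)^{1/p}\rho^{-\mu}$. That is, $X\gtrsim\rho^{n-\eta}/H$. Together with \eqref{Xrho} this gives
\[
X^{-a}=X^{-\beta}X^{-(a-\beta)}\lesssim H^\beta\rho^{\beta\eta-an}=H^\beta\rho^{-\delta p/q}.
\]

(4) Here $\eta<0$, so $\mu>n/p$. By \eqref{oscr} we may take $H=\Lambda$ in \eqref{interp}.

(3) Here $0<\eta\le p$. If $r>p$, then $\mu\ge(r-p)/p$. Lemma \ref{lemTail} and \eqref{interp} give $Y\lesssim(1+\eta^rK)^\beta$, and $\eta^rK\lesssim T$.

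Now let $r\le p$. We first prove that
\begin{equation}\label{YS}
Y\lesssim\max\{1,S\}^\beta .
\end{equation}
For $S\le1$ this follows from (2). For $S>1$ let $i=\lceil\eta^{-1}\log_2S\rceil$, so that $S\le2^{i\eta}\le2^pS$. If $J\le i$, then \eqref{Xrho} gives $Y\lesssim2^{J\beta\eta}\lesssim S^\beta$. If $J>i$, we use \eqref{means} for $P_i$, Lemma \ref{lemChain} and the bound $S^{1/p}2^{i\mu}\le2^{in/p}$. They give
\[
\tfrac12<v_{P_J}\lesssim X^{1/p}\,2^{in/p}\,2^{(J-i)D/q}.
\]
Since $aD\le\delta$, we obtain
\[
Y\lesssim2^{-J\delta p/q}\,2^{ian}\,2^{(J-i)\delta p/q}=2^{i\beta\eta}\lesssim S^\beta .
\]
This proves \eqref{YS}.

If $\eta\ge n/2$, then $T\approx S$ and we are done. If $\eta<n/2$, then $\mu>n/(2p)$, so Lemma \ref{lemTail} and \eqref{interp} also give $Y\lesssim(1+\eta^rK)^\beta$. As $T\ge\min\{S,\eta^rK\}$, this and \eqref{YS} prove (3).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thmAll}, \ref{thmAr} and \ref{thmBeyond}]
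We combine Lemmas \ref{lemT} and \ref{lemScale} with Proposition \ref{propY}. Part (1) shows that \eqref{PS} holds with $C\lesssim1$ for every weight when $a\le\delta/N$. Part (2) gives $\cC_r(K)\lesssim\Lambda^{1/q}S^a\le S^{1/p}$ when $r\le p$ and $a\le\delta/D$. Part (3) gives $\cC_r(K)\lesssim1+\delta^{1/p}T^\beta$, and part (4) gives $\cC_r(K)\lesssim\Lambda^{1/q+\beta}$.

These are all the required bounds for $r\le p$, because $S\approx\Lambda$ when $a\le\delta/N$. If $r>p$, then $S=\Lambda=K\ge1$ and $T\le K$, so parts (1) and (3) suffice.
\end{proof}

\section{Extremal weights and the lower bounds}\label{secLower}

In this section $Q=[-2,2]^n$, and $g_u$ and $\cE(u)$ refer to this cube. Taking $w=1$ and $u(x)=x_1$, we see that always
\begin{equation}\label{linear}
\cC_r(K)\gtrsim(1-\delta)^{1/p}.
\end{equation}

\subsection{A family of examples}

Assume that $a\le\delta/D$ or $a\le\delta/N$, so that \eqref{Lfacts} holds. The data of the construction are numbers $0<R\le\frac14$ and $1/K\le\tau\le1$, and a measurable function $\omega$ on $[4R,1)$ such that
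\begin{equation}\label{omega}
\frac{p^{1-r}}K\le\omega\le1,\qquad\text{and, if }r>1,\quad\int_{4R}^1\omega(t)^{-\frac1{r-1}}\frac{dt}t\lesssim K^{\frac1{r-1}} .
\end{equation}

\begin{lemma}\label{lemEx}
There is $C_1=C_1(n,p,r)\ge1$, with $C_1=1$ if $r=1$, such that
\begin{equation}\label{lower}
\cC_r(C_1K)^p\gtrsim\frac{\delta\,(\tau R^D)^{p/q}}{R^{n-\eta}(\tau L^{-p}+S^{-1})+R^n(1+L^{-p}I)},\qquad I=\int_{4R}^1\omega(t)\,t^{-\eta}\frac{dt}t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=2^{-L}R$. If $r\le p$, let $\phi=1$. If $r>p$, let
\[
\phi(x)=\min\big\{1,\big||x|/\rho-2\big|\big\}^\gamma,\qquad\gamma=\tfrac{p+r}2-1 .
\]
In this case $p-1<\gamma<r-1$, and $\phi=1$ outside $\{\rho<|x|<3\rho\}$. As a power of the truncated distance to a sphere, with exponent in $(0,r-1)$, $\phi$ belongs to $A_r$, and $[\phi]_{A_r}\lesssim1$ by dilation invariance. Define
\[
w(x)=\begin{cases}
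\tau\rho^{n(r-1)},&|x|<\rho,\\
K^{-1}L^{r-1}\phi(x)\,|x|^{n(r-1)},&\rho\le|x|<4R,\\
\omega(|x|)\,|x|^{n(r-1)},&4R\le|x|<1,\\
1,&|x|\ge1.
\end{cases}
\]

\emph{The $A_r$ constant.} If $r=1$, then $1/K\le w\le1$, so $[w]_{A_1}\le K$. Let $r>1$ and $h(x)=\min\{1,\max\{|x|,\rho\}\}^{n(r-1)}$. Since $1\le L^{r-1}\le K$, we have $\phi h/K\lesssim w\le\phi h$. Moreover,
\[
\int_{|x|<1}w^{1-r'}dx\lesssim\tau^{1-r'}+\frac{K^{r'-1}}L\int_{\rho\le|x|<4R}\frac{\phi^{1-r'}}{|x|^n}\,dx+\int_{4R}^1\omega^{1-r'}\frac{dt}t\lesssim K^{r'-1}.
\]
Let $P$ be a cube of side $\ell$. If $\ell\le\max\{\rho,\dist(0,P)\}$, then $h$ is comparable to a constant on $P$, and so $w(P)s(P)|P|^{-r}\lesssim K[\phi]_{A_r}$. Otherwise $w\lesssim\min\{1,\ell\}^{n(r-1)}$ on $P$, while $(\fint_Pw^{1-r'})^{r-1}\lesssim K\ell^{-n(r-1)}+1$. Hence $[w]_{A_r}\lesssim K$.

\emph{The test function for $r\le p$.} We take the truncated logarithm
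\[
u(x)=\min\big\{1,\;L^{-1}\big(\log_2(2R/|x|)\big)_+\big\}.
\]
It equals $1$ for $|x|\le2\rho$ and $0$ for $|x|\ge2R$. We claim that
\begin{equation}\label{gbounds}
L^pg_u(x)^p\lesssim\begin{cases}
\delta^{-1}\rho^{-\delta p},&|x|<\rho,\\
\delta^{-1}(1-\delta)^{-1}|x|^{-\delta p},&\rho\le|x|<4R,\\
R^n|x|^{-N},&|x|\ge4R.
\end{cases}
\end{equation}
By \eqref{Lfacts},
\begin{equation}\label{logint}
\int_1^\infty\min\{L,\log_2t\}^p\,t^{-\delta p}\frac{dt}t\lesssim\frac{\min\{L,1/\delta\}^p}\delta\lesssim\frac1\delta .
\end{equation}
The first line of \eqref{gbounds} follows, because $L(1-u(y))=\min\{L,\log_2(|y|/2\rho)\}$ for $|y|>2\rho$. For the second line we use $L|u(x)-u(y)|\le\min\{L,|\log_2(|x|/|y|)|\}$. After a rotation and a dilation this gives
\[
L^pg_u(x)^p\le|x|^{-\delta p}\int_{\R^n}\frac{\min\{L,|\log_2|y||\}^p}{|y-e_1|^N}\,dy .
\]
The region $|y-e_1|<\frac12$ contributes $\lesssim1/(1-\delta)$. The region $|y|>2$ contributes $\lesssim1/\delta$ by \eqref{logint}, and the rest contributes $\lesssim1$. The third line of \eqref{gbounds} follows from $\int u^p\lesssim L^{-p}R^n$.

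We now integrate \eqref{gbounds} against $w$. By \eqref{Lfacts}, $t^{D-\delta p}=t^{p\mu}\approx R^{n-\eta}$ for $\rho\le t\le4R$, and $\log(4R/\rho)\approx L$. Therefore
\begin{equation}\label{energy}
\cE(u)\lesssim\frac{\tau L^{-p}R^{n-\eta}}\delta+\frac{R^{n-\eta}}{\delta S}+L^{-p}R^n(1+I).
\end{equation}

\emph{The test function for $r>p$.} Now $L=1$, $R=2\rho$ and $S=K$. Let $u$ be the characteristic function of $\{|x|\le2\rho\}$. Then $g_u(x)^p\lesssim\delta^{-1}\big||x|-2\rho\big|^{-\delta p}$, and the first and third lines of \eqref{gbounds} still hold. Since $\gamma-\delta p>\gamma-p>-1$,
\[
\int_{\rho\le|x|<4R}g_u^p\,w\,dx\lesssim\frac{\rho^{D-\delta p}}{\delta K}\int_{-1}^6\min\{1,|t|\}^\gamma|t|^{-\delta p}\,dt\lesssim\frac{R^{n-\eta}}{\delta K}.
\]
So \eqref{energy} holds in this case too.

\emph{Conclusion.} In both cases $w(Q)\approx w(\{x\in Q:u=0\})\approx1$, and $u=1$ on $\{|x|<\rho\}$. Hence the left-hand side of \eqref{PS} is $\gtrsim(\tau\rho^D)^{1/q}$. As $L\le q$, this is $\gtrsim(\tau R^D)^{1/q}$. Comparing with \eqref{energy} gives \eqref{lower}.
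\end{proof}

The choice $R=\frac14$, $\tau=1$, for which $I=0$, gives $\cC_r(C_1K)^p\gtrsim\delta\min\{1,S\}$. Using \eqref{linear} instead when $\delta<\frac12$, we obtain
\begin{equation}\label{low1}
\cC_r(C_1K)\gtrsim\min\{1,S^{1/p}\}.
\end{equation}

\subsection{Proofs of Theorems \ref{thmAr} and \ref{thmA1}}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thmAr}]
If $1<r\le p$ and $K\le C_1$, then $S\approx1-\delta$ and \eqref{linear} suffices. In the remaining cases we may assume $K\ge C_1$. Replacing $K$ by $K/C_1$ changes $\Lambda$, $S$ and $T$ by bounded factors, so it is enough to bound $\cC_r(C_1K)$ from below for $K\ge1$. In view of \eqref{low1} and $T\le S$, it remains to prove that
\begin{equation}\label{low2}
\cC_r(C_1K)\gtrsim\delta^{1/p}T^\beta\qquad\text{if }a>\delta/N\text{ and }T\ge1.
\end{equation}
Recall that $0<\eta\le p$. We choose
\[
(4R)^{-\eta}=T,\qquad\tau=\min\{1,L^p/T\},\qquad\omega(t)=\min\big\{1,\;\eta^{1-r}K^{-1}(t/R)^{\eta/2}\big\}.
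\]
Then $\tau\ge1/K$, because $T\le KL^p$, and the pointwise bounds in \eqref{omega} hold. If $r>1$, then
\[
\int_{4R}^1\omega^{-\frac1{r-1}}\frac{dt}t\le\frac{\log T}\eta+2(r-1)K^{\frac1{r-1}} .
\]
If $\eta\ge n/2$, we use $T\le K^{1+p/(r-1)}$ to get $\eta^{-1}\log T\lesssim\log K$. If $\eta<n/2$, then $\mu>n/(2p)$, so $L\lesssim1$ by \eqref{Lfacts}. In that case $\log T\le rT^{1/r}\lesssim\eta K^{1/r}$. Thus \eqref{omega} holds.

Next, $I\lesssim R^{-\eta}/(\eta^rK)$, so $L^{-p}I\lesssim R^{-\eta}/T\approx1$. Also $\tau L^{-p}+S^{-1}\le2/T\approx R^\eta$. So the denominator in \eqref{lower} is $\lesssim R^n$. Since $\tau\ge1/T\approx R^\eta$ and $D+\eta=N$,
\[
\cC_r(C_1K)\gtrsim\delta^{1/p}R^{N/q-n/p}=\delta^{1/p}R^{-\beta\eta}\ge\delta^{1/p}T^\beta .
\]
This is \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA1}]
We apply Theorem \ref{thmAr} with $r=1$, so that $\eta=\delta p$. If $a\le\delta/N$, the exponent $\beta$ in Theorem \ref{thmA1} is $0$ and $S\approx\Lambda$, so the two statements agree. If $a>\delta/N$, then $\delta S\le T\le S$ and $\delta^\beta\ge\delta^\delta\ge\frac12$. Hence $T^\beta\approx S^\beta$.
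\end{proof}

\subsection{Proofs of Theorems \ref{thmBeyond} and \ref{thmAll}}

\begin{proof}[End of the proof of Theorem \ref{thmBeyond}]
(1) Choose $d$ with $\delta/a<d<\min\{N,D\}$. Then $w(x)=|x|^{d-n}$ belongs to $A_r$. Let $u(x)=\min\{1,(2-|x|/\rho)_+\}$ with $\rho$ small. With constants independent of $\rho$, we have
\[
g_u(x)^p\le c\,\rho^{-\delta p}\min\{1,(\rho/|x|)^N\}.
\]
Since $d<N$, this gives $\cE(u)\le c'\rho^{d-\delta p}$. The left-hand side of \eqref{PS} is at least $c''\rho^{d/q}$. So the constant in \eqref{PS} is at least a multiple of $\rho^{\delta-ad}$, which tends to infinity as $\rho\to0$.

(2) If $\Lambda\ge1$, the lower bound follows from \eqref{low1} with $K/C_1$ in place of $K$. Let $\Lambda<1$, so that $1<r\le p$. We again replace $K$ by $K/C_1$. If $K_0$ is large enough, it then suffices to prove that $\cC_r(C_1K)\gtrsim\Lambda^{1/q+\beta}$ under the assumptions
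\[
\Lambda<1,\qquad K\ge\max\{2,G^r\},\qquad\text{where }G=1+|\eta|^{-1}\log(1/\Lambda).
\]
In particular $\delta>\frac12$. We choose
\[
(4R)^{|\eta|}=\Lambda,\qquad\tau=1,\qquad\omega=1/G .
\]
Since $\log\frac1{4R}\le G$, condition \eqref{omega} holds and $I\le1$. Moreover $R^{-\eta}\approx\Lambda\le S$, so the denominator in \eqref{lower} is $\lesssim R^n$. Consequently
\[
\cC_r(C_1K)\gtrsim R^{D/q-n/p}=R^{|\eta|(1/q+\beta)}\approx\Lambda^{1/q+\beta}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmAll}]
If $q>p(1+\delta p/n)$, then $a>\delta/N$. We apply Theorem \ref{thmBeyond}(1) with any $r\ge N/n$.
\end{proof}

\end{document}
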